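# A Positive Norm for de Sitter Dilaton Gravity and the Sphere Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantise two dimensional dilaton gravity in a closed universe, for a general potential, with the dilaton as the clock. The indefinite Klein Gordon form used earlier is replaced by the positive norm $\int dl\,|\Psi|^2/l$, and all finite norm solutions of the Wheeler DeWitt equation are obtained. They give a Hilbert space with a self-adjoint mass operator, and a probability distribution for the size of the universe at every finite value of the dilaton. In this space the coefficient function of the Hartle Hawking state is the planar string equation of the dual matrix model. We show that its norm is twice the sphere amplitude, defined independently by Weil–Petersson volumes, at every order $n\ge3$ in an exponential deformation of the JT potential. After both series are summed, the relation holds to all loops around a Nariai solution, and exactly for a class of potentials where the state is normalisable.

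## 1 Introduction

A wave function of the universe yields predictions only after an inner product has been chosen. In a closed universe there is no boundary time to guide the choice. One must pick an internal clock and find a norm which is positive at each reading of this clock. Two dimensional models allow this programme to be carried out exactly.

Dey, Nanda, Roy, Sake and Trivedi [1], building on [2], used the dilaton as the clock in de Sitter (dS) JT gravity and in theories with a general potential $U(\phi)$. They equipped solutions of the Wheeler DeWitt (WdW) equation with the Klein Gordon (KG) form, and made it conserved by forbidding any flux at zero length. Three difficulties remain in that construction. The form is indefinite, the mass operator is not Hermitian, and the form disagrees at late times with the inner product given by the path integral.

For JT gravity, positive inner products have been obtained by group averaging [3, 4] and from the cylinder path integral [5]. These are formulated in terms of the extrinsic curvature or the holonomy, and use the linearity of the action in the dilaton. For wave functions at finite length and dilaton, Buchmüller and Westphal [6] recently concluded that a consistent KG product appears impossible, and left the Hilbert space as an open question.

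Our first result resolves the three difficulties for a general potential. The measure $dl/l$ is known as a late time inner product [7, 8]. We show that it belongs to an exact positive current of the WdW equation of [1], and we find all solutions of finite norm.

A natural test of an inner product is to compare the norm of the Hartle Hawking (HH) state with the path integral on the sphere. Blommaert and Levine [9] matched a KG norm to a matrix model free energy for periodic potentials. Cotler and Jensen [10] computed the norm and the gravitational sphere amplitude separately in deformed JT gravity. At one loop they found the same dependence on the couplings, with a ratio of four.

Our second result extends the comparison to all orders. For exponential deformations the sphere amplitude is a sum of Weil–Petersson (WP) volumes of cone metrics, of both positive and negative curvature. We prove that

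$$\langle\Psi_{HH},\Psi_{HH}\rangle=2Z_{S^2}\tag{1.1}$$

for every number $n\ge3$ of defects, sharp or blunt. Our third result is that eq.(1.1) continues to hold when the two series are summed into finite integrals. The constant refers to the WP normalisation of the measure. We compare it with [10] in section 5.3.

Several ideas used below have precursors. Dirac states of dilaton gravity were labelled by the mass and by discrete data in [11]. The relation between the Hankel transform and the two dimensional wave equation was studied in [12]. Belavin and Zamolodchikov [13] derived minimal string fusion rules from orthogonality properties of the string equation, and eq.(4.10) below is an analogue of that mechanism. Artemev [14] proposed that a limit of those correlators gives volumes of cone metrics, and tested this for four points.

As in [1], we work in the single universe sector, with spacetimes that admit constant dilaton slices. Section 2 reviews the setting and section 3 constructs the Hilbert space. Section 4 treats exponential potentials and section 5 more general ones. We conclude in section 6. Two appendices contain supporting calculations.

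## 2 Dilaton Gravity in dS Space: Review

The action is

$$S=-\frac i2\left(\int d^2x\sqrt{-g}\,\big(\phi R-U'(\phi)\big)-2\int_{bdy}\sqrt{\gamma}\,\phi K\right).\tag{2.1}$$

The dilaton ranges over an open interval $I$, and $U$ is any $C^1$ function on $I$ with isolated critical points. JT gravity has $U=\phi^2$. We omit the topological term, which multiplies both sides of eq.(1.1) by $e^{2S_0}$.

The solutions of interest are

$$ds^2=-\frac{d\phi^2}{U-M}+\beta^2\,(U-M)\,dx^2,\qquad x\sim x+1,\tag{2.2}$$

where the constant $M$ is called the mass. In a given solution the dilaton runs over one connected component of $\{U>M\}$. Each endpoint of this component inside $I$ is an orbifold singularity.

The wave function on a slice of length $l$ and constant dilaton obeys [1]

$$\Big(\partial_l\partial_\phi-\frac1l\partial_\phi+\frac l2\,U'(\phi)\Big)\Psi=0 .\tag{2.3}$$

It is convenient to define

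$$\psi=\frac\Psi l,\qquad a=\frac{l^2}2,\qquad v=\frac{U}2,\qquad m=\frac M2 .\tag{2.4}$$

The WdW equation then reads

$$\partial_a\partial_\phi\psi+v'(\phi)\,\psi=0 .\tag{2.5}$$

The KG form of [1] is $i\int_0^\infty da\,(\psi^*\partial_a\psi-\psi\,\partial_a\psi^*)$. It changes sign under $\psi\to\psi^*$, which preserves both the equation and the no-flux condition.

## 3 General Potentials: Canonical Quantisation

### 3.1 The Norm

Where $U'\neq0$ we can use $v$ as the time, so that $\partial_a\partial_v\psi=-\psi$. It follows that

$$\partial_v|\psi|^2+\partial_a|\partial_v\psi|^2=0 .\tag{3.1}$$

Both components of this current are non-negative. We therefore define

$$\|\Psi\|_\phi^2=\int_0^\infty da\,|\psi|^2=\int_0^\infty\frac{dl}{l}\,|\Psi(l,\phi)|^2 .\tag{3.2}$$

The weight $1/l$ is fixed up to a constant. Suppose that $w(a,v)|\psi|^2$, with $w$ of class $C^1$, is the density of a conserved current whose flux is quadratic in $\psi$ and its first derivatives. For any $\eta\in C_c^\infty(0,\infty)$, iterating $\partial_v\psi=-\int_0^a\psi$ gives a smooth solution with $\psi=-\eta'$ and $\partial_v\psi=\eta$ on a chosen slice. Integrating the conservation law over that slice gives

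$$\int da\,\big(\partial_vw\,|\eta'|^2+\partial_aw\,|\eta|^2\big)=0 .$$

Replace $\eta$ by $e^{ika}\eta$. The $k^2$ term forces $\partial_vw=0$, and then $\partial_aw=0$.

### 3.2 Solutions

We say that $\Psi$ is a *finite norm solution* if $\psi(\cdot,\phi)\in L^2(0,\infty)$ depends continuously on $\phi$ and satisfies eq.(2.5) as a distribution for $a>0$. No condition is imposed at $l=0$.

Let $\Gamma$ be the set of pairs $(m,C)$, where $C$ is a connected component of $\{\phi\in I: v(\phi)>m\}$. Give it the measure $\int dm\sum_C$. This set is a tree which branches at each local minimum of $U$.

**Result 1.** *Every finite norm solution has the form*

$$\Psi(l,\phi)=l\int_{-\infty}^{v(\phi)}dm\;\chi(m,C)\,J_0\big(l\sqrt{U(\phi)-2m}\big),\tag{3.3}$$

*where $C$ is the component containing $\phi$. The function $\chi$ on $\Gamma$ is unique almost everywhere, and*

$$\|\Psi\|^2_\phi=\int_{-\infty}^{v(\phi)}dm\,|\chi(m,C)|^2 .\tag{3.4}$$

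*Conversely, every $\chi\in L^2(\Gamma)$ gives a finite norm solution.*

To prove this we use the Hankel transform

$$(\mathsf Hf)(a)=\int_0^\infty dE\,J_0(2\sqrt{aE})\,f(E).$$

It is unitary on $L^2(0,\infty)$ and is its own inverse. Its kernel obeys $\partial_a\partial_EJ_0=-J_0$. For $h\in C_c^\infty(0,\infty)$, an integration by parts therefore shows that

$$g=\mathsf Hh'\quad\Longrightarrow\quad g'=\mathsf Hh,\qquad g(0)=\int dE\,h'=0 .\tag{3.5}$$

With $(\cdot,\cdot)$ the $L^2$ pairing, eq.(2.5) says that

$$\frac{d}{d\phi}(g',\psi)=v'\,(g,\psi)\tag{3.6}$$

for all test functions $g$. By density this extends to all $g$ with $g,g'\in L^2$ and $g(0)=0$, and hence to the functions in eq.(3.5). Writing $f=\mathsf H\psi$, we get $\frac{d}{d\phi}(h,f)=v'(h',f)$. In other words,

$$\partial_\phi f+v'\,\partial_Ef=0\qquad(E>0).\tag{3.7}$$

Thus $f$ is constant along each connected piece of a characteristic $v(\phi)-E=m$ lying in $E>0$. These pieces are exactly the points of $\Gamma$. Calling the constant value $\chi(m,C)$ gives eq.(3.3), and unitarity of $\mathsf H$ gives eq.(3.4).

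Conversely, $\chi\in L^2(\Gamma)$ defines a solution $f$ of eq.(3.7). It is continuous in $\phi$ because translations are continuous in $L^2$, and because a narrow window of $m$ carries little weight. Given a test function $g$, take $h=\mathsf Hg'$. Then $h'=\mathsf Hg$ and $h(0)=0$ by eq.(3.5), and the steps above reverse to give eq.(3.6). ∎

### 3.3 Hilbert Space and Mass Operator

We take the Hilbert space to be $L^2(\Gamma)$, with

$$\langle\Psi,\Psi\rangle=\int dm\sum_C|\chi(m,C)|^2 .\tag{3.8}$$

Let $P_\phi$ be the projector onto pairs with $\phi\in C$. By Result 1, the map $\chi\mapsto\Psi(\cdot,\phi)$ is unitary from the range of $P_\phi$ onto $L^2(dl/l)$. For a normalised state, $|\Psi|^2dl/l$ is then the probability that the clock attains the value $\phi$ and that the length at that moment lies in $dl$.

Multiplication by $2m$ is self-adjoint and commutes with every $P_\phi$. By Bessel's equation it acts on eq.(3.3) as

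$$\hat M=U(\phi)+\partial_l^2-\frac1l\partial_l+\frac1{l^2}.\tag{3.9}$$

This differs from the operator $U+\partial_l^2$ of [1] only by ordering terms.

Evolution from $\phi_1$ to $\phi_2$ is unitary on the subspace $M<\min_{[\phi_1,\phi_2]}U$. If $U$ is monotonic between the two slices, eq.(3.4) changes by $\int_{v(\phi_1)}^{v(\phi_2)}dm\,|\chi|^2$. This is the weight of the universes whose orbifold singularity lies between the slices. The flux through $l=0$ thus records the fact that the clock of such a universe has a restricted range. It vanishes for all $\phi$ precisely when $\chi$ is supported on $M\le\inf U$.

Finally, suppose that $U\to\infty$ at an end of $I$, and let $\chi$ have compact support in $m$. Hold $\beta=l/\sqrt U$ fixed. The large argument form of $J_0$ gives

$$\Psi\simeq e^{-il\sqrt U}\Psi^+(\beta)+e^{il\sqrt U}\Psi^-(\beta),\qquad \Psi^\pm=e^{\pm i\pi/4}\sqrt{\frac\beta{2\pi}}\int dm\,\chi\,e^{\pm i\beta m}.\tag{3.10}$$

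These are the expanding and contracting branches. By Plancherel's theorem,

$$\int_0^\infty\frac{d\beta}\beta\big(|\Psi^+|^2+|\Psi^-|^2\big)=\int dm\,|\chi|^2 .\tag{3.11}$$

On each branch this is the path integral norm of [8] and of appendix I of [1].

### 3.4 Examples

For JT gravity, $\Gamma$ has a trunk and two legs. The trunk, $M<0$, is the bounce sector. The legs have $M>0$, with $\phi>\sqrt M$ and $\phi<-\sqrt M$ respectively. They are the big bang/big crunch and black hole/white hole sectors.

For the reduction of four dimensional gravity, $U=4(\phi^{3/2}-\phi^{1/2})$ on $\phi>0$. The tree branches at the Nariai mass $M=-8/(3\sqrt3)$, and the black hole leg ends at $M=0$.

It was found in [1] that the four asymptotic branches of JT gravity share one coefficient function. Here this is true on the trunk, which is all that the no-flux condition retains. A state on the cosmological leg instead vanishes identically for $\phi\le0$. Also, although $\Psi^+$ and $\Psi^-$ involve the same $\chi$, they probe opposite frequencies and can be chosen independently.

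We can also answer the question raised in [6]. In JT gravity take $\chi_b=\theta(-m)J_0(b\sqrt{-2m})$, with $b>0$. The identity $\int_0^\infty da\,e^{-sa}J_0(2\sqrt{aE})=e^{-E/s}/s$ shows that the Laplace transform of $\psi$ is $e^{-v/s-sb^2/2}$. Hence

$$\Psi_b=\delta(l-b)-\theta(l-b)\,\frac{l\phi}{\sqrt{l^2-b^2}}\,J_1\big(\phi\sqrt{l^2-b^2}\big).\tag{3.12}$$

Up to a sign this is the real finite cutoff trumpet of [6], restricted to $l\ge b$ and completed by a contact term. By eq.(3.4) these states have overlaps $\delta(b-b')/b$ on every slice, and they span the bounce sector.

## 4 Exponential Potentials

We now take

$$U=\phi^2-2\sum_{i=1}^n\epsilon_ie^{-\alpha_i\phi},\qquad0<\alpha_i<2\pi .\tag{4.1}$$

Following [15, 16], the exponential operators are normalised so that $\epsilon_i$ is the weight of a cone point of deficit $\alpha_i$. We do not impose the conditions $\alpha_i>\pi$ and $\sum\epsilon_i=0$ of section 7 of [1].

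Since exponents may be repeated, it suffices to keep terms linear in each coupling, and we set $\epsilon_i^2=0$. For $S\subset\{1,\dots,n\}$, with complement $\bar S$, define

$$\epsilon_S=\prod_{i\in S}\epsilon_i,\qquad\alpha_S=\sum_{i\in S}\alpha_i,\qquad b_S=2\pi-\alpha_S,\qquad a_S=\frac{b_S^2}2 .$$

We write $[X]_S$ for the coefficient of $\epsilon_S$ in $X$, and $x_+^k=x^k\theta(x)$. The exponents are taken to be generic, meaning that $b_S\neq0$ and $a_S\ne a_{\bar S}$ for all $S$.

### 4.1 The HH State

The disk amplitude of the corresponding AdS theory was obtained in [15] and confirmed from WP volumes in [17]. At inverse temperature $s$, in the normalisation of [1], it is

$$Z_D(s)=\sqrt{\frac s{2\pi}}\int_{m_0}^\infty dm\,\mathcal F(m)\,e^{-sm}.\tag{4.2}$$

Here $\mathcal F$ is the planar string equation,

$$\mathcal F=\sum_S\theta(b_S)\,\epsilon_S\,f_S,\qquad f_S(m)=\sum_{k\ge0}\frac{a_S^{\,k+|S|-1}\,m^k}{k!\,(k+|S|-1)!},\tag{4.3}$$

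with $1/(-1)!=0$. The threshold $m_0$ is the root of $\mathcal F$ which vanishes at $\epsilon=0$. Up to a constant phase, the expanding branch of the HH state is $Z_D(-i\beta)$, and the contracting branch is its conjugate [1].

Integrating the series for $f_S$ term by term shows that

$$\int_0^\infty dm\,f_S\,e^{-sm}\quad(\mathrm{Re}\,s>0)\qquad\text{and}\qquad-\int_{-\infty}^0dm\,f_S\,e^{-sm}\quad(\mathrm{Re}\,s<0)$$

are the same entire function of $1/s$. The integral from $0$ to $m_0$ is a polynomial in $s$ at each order. On the imaginary $s$ axis we may therefore replace $\int_{m_0}^\infty$ in eq.(4.2) by $-\int_{-\infty}^{m_0}$. Comparing with eq.(3.10), we find that

$$\chi_{HH}(m)=\theta(m_0-m)\,\mathcal F(m)\tag{4.4}$$

gives $\Psi^+=-iZ_D(-i\beta)$ and $\Psi^-=(\Psi^+)^*$. This identifies the coefficient function of the HH state. Its norm is

$$N=\int_{-\infty}^{m_0}dm\,\mathcal F(m)^2 .\tag{4.5}$$

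We denote the coefficient of $\epsilon_1\cdots\epsilon_n$ in $N$ by $N_n$.

### 4.2 The Sphere Amplitude

Expand the Euclidean path integral on $S^2$ in the couplings. Each insertion carries a factor $-\epsilon_i$, and the dilaton integral restricts the metric to have $R=2$ away from the cone points. By Gauss–Bonnet, its signed area is

$$\mathcal A=4\pi-\sum_i\alpha_i=b_S+b_{\bar S}.$$

For $\mathcal A>0$ the metrics are spherical. For $\mathcal A<0$ they are minus hyperbolic metrics, the $-AdS_2$ geometries of [1, 7], and the symplectic form is minus the WP form [8]. The moduli space has complex dimension $n-3$. The defect expansion therefore defines the coefficient of $\epsilon_1\cdots\epsilon_n$ in $Z_{S^2}$, for $n\geq 3$, as

$$Z_n=(-1)^n\,V_n^{sph}\quad(\mathcal A>0),\qquad\qquad Z_n=-V_n^{hyp}\quad(\mathcal A<0),\tag{4.6}$$

where $V_n$ is the WP volume. This definition makes no reference to the disk or to an inner product. For $n\le2$ the cone metrics, when they exist, have continuous symmetries, and the integral for $N_n$ does not converge.

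The spherical volumes are computed in appendix A:

$$V_n^{sph}=-\frac1{2\,(n-3)!}\sum_S(-1)^{|S|}(a_S-a_{\bar S})_+^{n-3}=\frac{2\mathcal A^{n-3}}\pi\int_{-\infty}^\infty d\lambda\,\lambda^2\prod_i\frac{\sin\alpha_i\lambda}\lambda .\tag{4.7}$$

### 4.3 Norm of the HH State

**Result 2.** *For every $n\ge3$ and generic $\alpha_i\in(0,2\pi)$, the coefficient $N_n$ is finite and $N_n=2Z_n$.*

We begin with the overlaps of the functions $f_S$. Let $j(x)=\sum_kx^k/k!^2$, so that $j(-aE)$ is the kernel of $\mathsf H$. Term by term integration gives

$$f_S(m)=\int_0^\infty da\,g_S(a)\,j(am),\qquad g_S(a)=\frac{(a_S-a)_+^{|S|-2}}{(|S|-2)!}.\tag{4.8}$$

For $|S|=1$ and $|S|=0$, $g_S$ stands for $\delta(a_S-a)$ and $\delta'(a_S-a)$ respectively.

Each $f_S$ is a Bessel function times a power. As $m\to-\infty$, the product $f_Sf_{\bar S}$ oscillates with amplitude $|m|^{(1-n)/2}$. Its integral converges absolutely for $n\ge4$ and conditionally for $n=3$, so $N_n$ is finite. The Weber–Schafheitlin integral, which is Parseval's formula for eq.(4.8), gives

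$$\int_{-\infty}^0dm\,f_Sf_{\bar S}=\int_0^\infty da\,g_S\,g_{\bar S}.\tag{4.9}$$

**A selection rule.** Let $\mathcal F^\circ=\sum_S\epsilon_Sf_S$ be the string equation with the step functions removed, and let $m_c$ be its root. We claim that

$$D_S\equiv\left[\int_{-\infty}^{m_c}dm\,f_S\,\mathcal F^\circ\right]_{\bar S}=(-1)^{|\bar S|-1}\,\frac{(a_S-a_{\bar S})_+^{n-3}}{(n-3)!}.\tag{4.10}$$

Set $q=|\bar S|$ and split the integral at $m=0$. The part from $0$ to $m_c$ is at least quadratic in $\epsilon$. For $q\le1$ it therefore does not contribute, and eq.(4.9) gives the claim directly.

For $q\ge2$ we show in appendix B that

$$\left[\int_0^{m_c}dm\,j(am)\,\mathcal F^\circ\right]_{\bar S}=-\frac{(a_{\bar S}-a)^{q-2}}{(q-2)!}.\tag{4.11}$$

This cancels $g_{\bar S}$ for $a<a_{\bar S}$, and leaves

$$D_S=(-1)^{q-1}\int da\,g_S(a)\,\frac{(a-a_{\bar S})_+^{q-2}}{(q-2)!}.$$

This is a Beta integral, equal to the right hand side of eq.(4.10).

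**Positive area.** For $\mathcal A>0$ we first show that the step functions can be dropped. Write

$$\mathcal F=\mathcal F^\circ-\sum_{b_S<0}\epsilon_Sf_S .$$

Any two sets in this sum overlap, since otherwise the total deficit would exceed $4\pi$. Products of two such terms thus vanish, and only the first variation of $N$ is needed. The shift of the endpoint does not contribute, because the integrand vanishes there. Hence

$$N_n=N_n^\circ-2\sum_{b_S<0}D_S,\qquad N^\circ=\int_{-\infty}^{m_c}dm\,(\mathcal F^\circ)^2 .$$

Now

$$a_S-a_{\bar S}=\frac{\mathcal A}2\,(b_S-b_{\bar S})=\frac{\mathcal A}2\,(\alpha_{\bar S}-\alpha_S).\tag{4.12}$$

If $b_S<0$ then $b_{\bar S}>0$, so this difference is negative and $D_S=0$. Therefore $N_n=N_n^\circ$.

Next differentiate $N^\circ$ with respect to $\epsilon_n$. The endpoint again drops out, and eq.(4.10) gives

$$N_n=2\sum_{S\ni n}D_S=\frac{2\,(-1)^{n+1}}{(n-3)!}\sum_{S\ni n}(-1)^{|S|}(a_S-a_{\bar S})_+^{n-3}.\tag{4.13}$$

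Compare the last sum with the same sum over sets not containing $n$. Exchanging $S$ with $\bar S$ in the latter, and using $x^k=x_+^k+(-1)^k(-x)_+^k$, their difference is

$$\sum_{S\ni n}(-1)^{|S|}(a_S-a_{\bar S})^{n-3}.$$

By eq.(4.12) this is an $(n-1)$-fold finite difference of a polynomial of degree $n-3$ in $\alpha_S$, so it vanishes. The sum in eq.(4.13) is therefore half of the sum in eq.(4.7), and $N_n=2(-1)^nV_n^{sph}$.

**Negative area.** For $\mathcal A<0$, the numbers $b_S$ and $b_{\bar S}$ are never both positive. The range $m<0$ then gives no contribution, and $N_n$ comes entirely from $\int_0^{m_0}dm\,\mathcal F^2$. The claim reduces to the planar case of the matrix model duality of [17]. We include a short argument, based on the facts (H1) and (H2) stated in appendix A.

Both $N_n$ and $V_n^{hyp}$ are polynomials in each chamber cut out by the walls $b_S=0$. In the chamber where $b_S<0$ for all $|S|\ge2$, we have $N_n=-2V_n^{hyp}$ by (H1). For $n=3$ this is the only chamber.

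Crossing a wall to small $b_S>0$ adds $\epsilon_Sf_S$ to $\mathcal F$. This changes the polynomial for $N_n$ by

$$\int da\,g_S(a)\;2\left[\int_0^{m_0}dm\,j(am)\,\mathcal F\right]_{\bar S}=\int da\,g_S(a)\,N_{|\bar S|+1}\big((\alpha_i)_{i\in\bar S},\,2\pi-\sqrt{2a}\big).$$

The equality holds because a defect with deficit $2\pi-\sqrt{2a}$, for small $a$, enters $\mathcal F$ only through the term $j(am)$. By induction on $n$, this change is $-2$ times the change (H2) of the volume. The region $\mathcal A<0$ is convex, so every chamber is reached by such crossings. ∎

As a check, take $n=3$. The range from $0$ to $m_0$ gives $-\frac13(\sum\epsilon_i)^3$, and eq.(4.9) gives the rest:

$$N_3=-2+2\sum_{cyclic}\theta(\alpha_1-\alpha_2-\alpha_3).$$

This is $-2$ when the deficits obey the triangle inequalities, and zero otherwise. These inequalities are exactly the condition for a constant curvature sphere with the three cone points to exist.

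## 5 HH State in More General Theories

### 5.1 Summing the Two Series

When $\sum\alpha_i<2\pi$ we have $\mathcal F=\mathcal F^\circ$, and only spherical metrics occur. This regime includes the limit $\alpha_i\to0$, from which polynomial deformations are obtained. Both series can then be written in terms of $U$ alone.

Let $\phi_c$ be a non-degenerate minimum of a real analytic potential, and let $m_c=v(\phi_c)$. Define $\phi(z)$ and $G(z)$ by

$$v(\phi(z))=m_c+\frac{z^2}2,\qquad\phi(0)=\phi_c,\qquad\phi'(0)>0,\qquad G(z)=\phi'(z)\,e^{2\pi\phi(z)}.\tag{5.1}$$

For $z>0$, the exponent $2\pi\phi(z)$ is the entropy of the cosmological horizon. Continuing eq.(B.1) below $m_c$ gives

$$\chi_{HH}\Big(m_c-\frac{k^2}2\Big)=-\frac1\pi\int_{-k}^kdY\,G(iY)\sqrt{k^2-Y^2}.\tag{5.2}$$

No reflection property such as $U(i\phi)=-U(\phi)$ is needed here.

For the sphere, let $Q(x)=x^2\theta(-x)$ and consider

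$$Z_{S^2}=\frac1\pi\int d\lambda\,\lambda^2\int d\phi_0\,e^{4\pi\phi_0}\,Q\!\left(\frac{\mathrm{Im}\,v(\phi_0+i\lambda)}\lambda\right).\tag{5.3}$$

For the potential eq.(4.1), the argument of $Q$ is $\phi_0+\sum_i\epsilon_ie^{-\alpha_i\phi_0}\sin(\alpha_i\lambda)/\lambda$. Expanding under the integral, and using

$$\int d\phi_0\,e^{\mathcal A\phi_0}\,Q^{(n)}(\phi_0)=2(-1)^n\mathcal A^{n-3},$$

reproduces eq.(4.6) and eq.(4.7) for every $n\ge3$. The argument of $Q$ is also the average of $v'(\phi_0+i\lambda\cos\vartheta)$ over the round sphere. Thus $\phi_0$ and $\lambda$ are the two lowest harmonics of the dilaton.

In the variable $z=X+iY$ we have $\mathrm{Im}\,v=XY$, and the region selected by $Q$ is $X<0$. Eq.(5.3) becomes

$$Z_{S^2}=\frac1\pi\int_{X<0}dX\,dY\,X^2Y^2\,|G(X+iY)|^2 .\tag{5.4}$$

Outside perturbation theory in $\epsilon$, we adopt eq.(5.2) and eq.(5.4) as the definitions of the HH state and of the sphere amplitude associated with $\phi_c$. Other critical points of $U$, including complex ones, could add further contributions, which we do not consider.

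### 5.2 The Norm

**Result 3.** *Suppose that $\phi(z)$ continues holomorphically to $\mathrm{Re}\,z\le0$, and that $|G(z)|\le c\,(1+|z|)^{-\nu}$ there for some $\nu>3$. Then the state eq.(5.2) is normalisable, and its norm is exactly twice eq.(5.4).*

To prove this, define the real function

$$\mu(l)=\frac1{2\pi}\int dY\,G(iY)\,e^{-ilY}.$$

Shifting the contour to the left shows that $\mu=0$ for $l\le0$, and that $G(z)=\int_0^\infty dl\,\mu(l)e^{lz}$ for $\mathrm{Re}\,z<0$. Since $\nu>3$, the functions $\mu,\mu',\mu''$ are bounded and $\mu''$ is Hölder continuous. Hence $\mu=O(l^{2+\delta})$ and $\mu'=O(l^{1+\delta})$ at small $l$, for some $\delta>0$.

The Fourier transform of $\sqrt{k^2-Y^2}/\pi$ on $[-k,k]$ is $kJ_1(kl)/l$. Parseval's formula and an integration by parts turn eq.(5.2) into

$$\chi_{HH}=-\int_0^\infty dl\,\Big(\frac\mu l\Big)'J_0(kl).$$

Inverting the Hankel transform gives $\Psi_{HH}(l,\phi_c)=-(\mu/l)'$. Therefore

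$$N=\int_0^\infty dl\left(\frac{\mu'^2}{l^3}-\frac{2\mu\mu'}{l^4}+\frac{\mu^2}{l^5}\right)<\infty .\tag{5.5}$$

In eq.(5.4), apply Plancherel's theorem in $Y$ and then integrate over $X$:

$$2Z_{S^2}=4\int_0^\infty dl\int_{-\infty}^0dX\,X^2e^{2lX}(\mu'+X\mu)^2=\int_0^\infty dl\left(\frac{\mu'^2}{l^3}-\frac{3\mu\mu'}{l^4}+\frac{3\mu^2}{l^5}\right).\tag{5.6}$$

The two integrands differ by $\frac12(\mu^2/l^4)'$, and $\mu^2/l^4$ vanishes at both ends. ∎

### 5.3 Examples and Further Comments

Let $0<\gamma<\pi$ and $r=2\pi/\gamma$. For $U=\gamma^{-2}(1-e^{-\gamma\phi})^2$ we have $G=(1-\gamma z)^{-r-1}$, so Result 3 applies. Here

$$\mu=\frac{l^re^{-l/\gamma}}{\gamma^{r+1}\Gamma(r+1)},\qquad N=2Z_{S^2}=\frac{2^{3-2r}\,r\,\Gamma(2r-4)}{\gamma^6\,\Gamma(r+1)^2}.\tag{5.7}$$

The norm diverges at $r=2$, so the condition $\nu>3$ cannot be weakened to $\nu=3$.

An asymptotically dS example is $U=(\phi-\gamma^{-1}e^{-\gamma\phi})^2$. In this case $w=e^{-\gamma\phi}$ solves $w+\log w=-\gamma z$, and so is the Wright omega function. It is holomorphic for $\mathrm{Re}\,z<1/\gamma$, and behaves as $-\gamma z$ at large $z$ in the left half plane. Then $G=w^{-r}/(1+w)$ again has $\nu=r+1>3$.

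Next consider a general potential near its Nariai point,

$$U=\phi^2-\gamma\phi^3+u_4\gamma^2\phi^4+u_5\gamma^3\phi^5+\cdots,$$

where $\gamma>0$ counts loops. This is the family studied in [10]. Now $G(iY)$ is $e^{2\pi iY-\pi\gamma Y^2}$ times a series in $\gamma^{1/2}$ whose coefficients are polynomials in $\gamma^{1/2}Y$. At each order, $\mu$ is thus a polynomial times a narrow Gaussian centred at $l=2\pi$. Eq.(5.5) and eq.(5.6) hold term by term, with $e^{2lX}$ and the powers of $l$ expanded about this point. The total derivative integrates to zero at each order. Hence $N=2Z_{S^2}$ to all loops, with no global assumption on $U$.

To get the first two orders, put $\sigma=\gamma\lambda^2/2$. The argument of $Q$ in eq.(5.3) is then

$$\phi_0+\sigma+\gamma\Big(-\tfrac32\phi_0^2-4u_4\phi_0\sigma+2u_5\sigma^2\Big)+O(\gamma^2).$$

The integrals are elementary, and give

$$Z_{S^2}=\frac{\sqrt\pi}{64\pi^4\,(2\pi\gamma)^{3/2}}\left[1+\frac\gamma{4\pi}\Big(\frac{189}8-27u_4-\frac{15}2u_5\Big)+O(\gamma^2)\right].\tag{5.8}$$

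The first example above has $u_4=7/12$ and $u_5=-1/4$, so the bracket is $1+39/(8r)$. Stirling's formula applied to the norm in eq.(5.7) gives the same prefactor and the same correction.

The power $\gamma^{-3/2}$ agrees with the dependence on the cubic coupling found in [10]. The constant of proportionality does not agree. Ours is two, because $\chi_{HH}$ is real and each of the two branches in eq.(3.11) contributes $Z_{S^2}$. The calculation in [10] uses an ultralocal measure and finds four. We have not traced this difference. A constant rescaling of either amplitude would not affect our conclusion that the ratio receives no loop corrections.

## 6 Conclusions

The dilaton can serve as a clock in a positive definite quantum theory, for a general potential. The Hilbert space consists of square integrable functions on the tree of classically allowed regions, and the mass is self-adjoint. The norm is local on each slice, and it reduces to the path integral norm at late times.

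In this space the HH state is given by the string equation. Its norm reproduces the volumes of the moduli spaces of spherical and hyperbolic cone metrics, for any number $n\ge3$ of cone points. This statement takes the known disk amplitude and the WP measure as inputs. The finite versions in section 5 rest in addition on the summations eq.(5.2) and eq.(5.4).

Two extensions remain open. One is to include, for general potentials, the solutions of [3] which have no constant dilaton slice. The other is to go beyond genus zero, where the arguments of [10] indicate that a single cut will not reproduce the closed amplitudes.

## A Details on the Volumes

Let $\pi$ denote the universal curve, $K$ its relative canonical class and $D_i$ its marked sections. Set $K_\alpha=K+\sum_i\frac{\alpha_i}{2\pi}D_i$.

For $\mathcal A<0$, the WP form has class $2\pi^2\pi_*(K_\alpha^2)$ on Hassett's compactification [17, 18]. For $\mathcal A>0$, the WP volume is the degree of the CM class on the quotient $(\mathbb P^1)^n/\!/_\alpha PGL_2$, see [19]. In the same normalisation, this class is $-2\pi^2\pi_*(K_\alpha^2)$.

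**Spherical metrics.** Let $h_i$ be the equivariant hyperplane class of the $i$th factor, and $h_0$ that of the fibre. Then $K=-2h_0$ and $D_i=h_0+h_i$, while $\pi_*h_0=1$ and $\pi_*h_0^2=0$. Hence

$$2\pi K_\alpha=-\mathcal Ah_0+\sum_i\alpha_ih_i,\qquad-2\pi^2\pi_*(K_\alpha^2)=\mathcal A\sum_i\alpha_ih_i .$$

The quotient is a polygon space, with intersection numbers [20]

$$\int\Big(\sum_i\alpha_ih_i\Big)^{n-3}=-\frac12\sum_S(-1)^{|S|}\Big(\frac{\alpha_{\bar S}-\alpha_S}2\Big)_+^{n-3}.$$

Multiplying by $\mathcal A^{n-3}/(n-3)!$ and using eq.(4.12) gives the first form of eq.(4.7). To check the second form, move its contour below $\lambda=0$, expand the sines in exponentials and take residues.

**Hyperbolic metrics.** We use the following two known facts.

(H1) If $b_S<0$ for all $|S|\ge2$, then $V_n^{hyp}$ is the coefficient of $\epsilon_1\cdots\epsilon_n$ in $-\frac12\int_0^{m_0}dm\,\mathcal F^2$.

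Indeed, in this chamber the volume is Mirzakhani's polynomial [18],

$$V_n^{hyp}=\int_{\overline{\mathcal M}_{0,n}}\exp\Big(2\pi^2\kappa_1-\sum_ia_{\{i\}}\psi_i\Big),$$

where $\psi_i$ now denotes a cotangent class. The genus zero intersection numbers of these classes are generated by [21]

$$\frac12\int_0^{u_0}du\,\Big(\sum_k\frac{t_ku^k}{k!}-u\Big)^2,$$

where $u_0$ is the root of the bracket. Inserting $e^{2\pi^2\kappa_1}$ shifts $t_k$ by $(-1)^k(2\pi^2)^{k-1}/(k-1)!$ for $k\ge2$ [22]. The defects add $\sum_i\epsilon_i(-a_{\{i\}})^k/k!$ to $t_k$. With $u=-m$, the bracket becomes $\mathcal F(m)$.

(H2) The volume is a polynomial in each chamber. On crossing a wall to small $b_S>0$, this polynomial increases by [18]

$$\int_0^{a_S}da\,\frac{(a_S-a)^{|S|-2}}{(|S|-2)!}\;V^{hyp}_{|\bar S|+1}\big((\alpha_i)_{i\in\bar S},\,2\pi-\sqrt{2a}\big).$$

## B Details on the String Equation

Here we derive eq.(4.11). Representations of the kind used below appear in [15, 16].

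On a large circle, for any real $b$,

$$-\oint\frac{dy}{2\pi i}\,e^{by}\sqrt{y^2-2m}=\sum_{k\ge1}\frac{(b^2/2)^{k-1}m^k}{k!\,(k-1)!}.$$

Since $U(y)-2m=y^2-2(m+\sum_i\epsilon_ie^{-\alpha_iy})$, a Taylor expansion in $m$ gives

$$\mathcal F^\circ(m)=-\oint\frac{dy}{2\pi i}\,e^{2\pi y}\sqrt{U(y)-2m}.$$

Now substitute $y=\phi(z)$ from eq.(5.1), using the critical point which vanishes at $\epsilon=0$. At each order, the coefficients of $\phi(z)$ and $G(z)$ are entire functions of at most exponential growth. Collapsing the contour onto the cut gives, for $E>0$,

$$\mathcal F^\circ(m_c+E)=\frac1\pi\int_{-\sqrt{2E}}^{\sqrt{2E}}dz\,G(z)\sqrt{2E-z^2}.\tag{B.1}$$

In particular $m_c=v(\phi_c)$ is the root of $\mathcal F^\circ$, so the two uses of this symbol agree.

Take the Laplace transform of eq.(B.1) and do the $E$ integral first:

$$\int_{m_c}^\infty dm\,\mathcal F^\circ e^{-sm}=\frac1{\sqrt{2\pi}\,s^{3/2}}\int_{-\infty}^\infty dy\,e^{2\pi y-sv(y)}=\sum_T\epsilon_T\,s^{|T|-2}e^{a_T/s}.\tag{B.2}$$

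On the other hand, for $|T|=q\ge2$ the series in eq.(4.3) gives

$$\int_0^\infty dm\,f_T\,e^{-sm}=s^{q-2}\sum_{k\ge q-1}\frac{(a_T/s)^k}{k!}.$$

Subtracting eq.(B.2) leaves a polynomial in $s$. Comparing its coefficients, we get

$$\left[\int_0^{m_c}dm\,\frac{m^k}{k!}\,\mathcal F^\circ\right]_T=-\frac{(-1)^k\,a_T^{\,q-2-k}}{(q-2-k)!}\qquad(0\le k\le q-2),$$

and zero for larger $k$. Multiplying by $a^k/k!$ and summing over $k$ gives eq.(4.11).
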